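\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Supp{\operatorname{Supp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\height{\operatorname{height}}
\newcommand\fm{\mathfrak m}
\newcommand\fp{\mathfrak p}

\begin{document}
\title[Cohomologically complete intersections]{An elementary proof of the
Hellus--Schenzel theorem on cohomologically complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of height $c$ in a local Gorenstein ring $R$. Hellus and
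Schenzel proved that the Bass numbers of $H^c_I(R)$ decide whether
$H^i_I(R)=0$ for all $i\neq c$. We give a short proof of their theorem, in all
of its forms. The difficult implication is obtained by dimension shifting, the
equality $\Hom_R(E,E)=R$ over a complete ring, and Krull's principal ideal
theorem. The proof also settles their problem on the range of Bass numbers that
is needed: the answer is positive for regular rings and negative in general.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a local Gorenstein ring of dimension $n$, and let $E$ be the
injective hull of $k$. Let $I\subset R$ be a proper ideal, and put
\[
c=\height I,\qquad d=\dim R/I=n-c,\qquad H=H^c_I(R).
\]
If $I$ is generated by $c$ elements up to radical, then $H^i_I(R)=0$ for all
$i\neq c$. Ideals with this vanishing property are called cohomologically
complete intersections. Hellus and Schenzel discovered that they can be
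recognized from the single module $H$ (cf.\ \cite[Theorem 0.1]{HS}).

\begin{theorem}[Hellus--Schenzel]\label{main}
Assume that $IR_\fp$ is generated by $c$ elements for each
$\fp\in V(I)\setminus\{\fm\}$ or, more generally, that
$\Supp H^i_I(R)\subseteq\{\fm\}$ for $i\neq c$. Then the following are
equivalent:
\begin{enumerate}
\item[(i)] $H^i_I(R)=0$ for $i\neq c$.
\item[(ii)] $H^d_\fm(H)\simeq E$, and $H^i_\fm(H)=0$ for $i\neq d$.
\item[(iii)] The natural map $\Ext^d_R(k,H)\to k$ is bijective, and
$\Ext^i_R(k,H)=0$ for $i\neq d$.
\item[(iv)] $\dim_k\Ext^i_R(k,H)=\delta_{d,i}$ for all $i$.
\end{enumerate}
When they hold, $\Hom_R(H,H)$ is isomorphic to the $I$-adic completion
$\hat R^I$, and $\Ext^i_R(H,H)=0$ for $i\neq0$.
\end{theorem}

For an arbitrary ideal they proved a corresponding statement with conditions at
every prime of $V(I)$ (cf.\ \cite[Theorems 3.1 and 3.2]{HS}). This is Theorem
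\ref{global} below.

The difficulty lies in (iv) $\Rightarrow$ (i), since (iv) says nothing about
any natural map. The proof in \cite{HS} is an induction on $d$, based on the
truncation complex and on spectral sequences. It leads to an element $x$ with
$H^{n-1}_I(R)\simeq 0:_Ex$ and $H^n_I(R)\simeq E/xE$. That $x$ is a unit is
then shown by means of the Hartshorne--Lichtenbaum theorem and the associated
primes of Matlis duals of local cohomology modules.

Later work gives a shorter route. The criterion in terms of the natural maps
was reproved and extended in \cite[Theorem 3.1]{S}, \cite[Theorem 4.4]{HS2} and
\cite{M}. Zargar \cite[Theorem 2.9]{Z} treats the Bass numbers, for Gorenstein
modules, by passing from (iv) to (ii) and appealing to that criterion. For this
one has to know that the \emph{natural} map $H^d_\fm(H)\to E$ is bijective once
$H^d_\fm(H)\simeq E$. That follows from the results of Mahmood and Schenzel
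\cite[Theorems 3.2 and 4.3]{MS} on the endomorphism ring of $H$. Taken
together, this is the simplest earlier proof known to us. It needs the
hypercohomology of the truncation complex, local duality for arbitrary modules,
and the identification of $\Hom_R(H,H)$ with the Matlis dual of $H^d_\fm(H)$.

Our proof of the difficult implication, which is Section \ref{last}, needs none
of these. It also uses no spectral sequence, no induction on $d$ and no
Hartshorne--Lichtenbaum theorem. We look at the first $t>c$ with
$H^t_I(R)\neq0$. Dimension shifting exhibits a forbidden Bass number unless
$t=n-1$. In that case the last differential of the complex that computes the
$H^i_I(R)$ is divisible by some $x\in\fm$. The idea of producing such a scalar
is taken from \cite{HS}. The new step is to observe that the Matlis dual of
$R/(I+xR)$ is then an $\Ext$ of finitely generated modules. So $R/(I+xR)$ has
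finite length, which Krull's theorem forbids.

Section \ref{prelim} contains the standard facts we use and the easy
implications. The theorems are deduced in Section \ref{results}, and Section
\ref{examples} answers \cite[Problem 4.5]{HS}.

\section{Preliminaries}\label{prelim}

We keep the above notation. For a prime $\fp\in V(I)$ and a module $X$ write
\[
h(\fp)=\dim R_\fp-c,\qquad
\mu^i(\fp,X)=\dim_{k(\fp)}\Ext^i_{R_\fp}(k(\fp),X_\fp).
\]
We use the following three textbook facts (cf.\ \cite{B}, \cite[Chapter 3]{BH}
and \cite{BS}).

\smallskip
(A) \emph{The injective resolution.} The minimal injective resolution
$E^\cdot$ of $R$ has terms $E^i=\bigoplus_{\height\fp=i}E_R(R/\fp)$. Put
$J^\cdot=\Gamma_I(E^\cdot)$. This is a complex of injective modules
\[
0\to J^c\xrightarrow{\partial}J^{c+1}\xrightarrow{\partial}\cdots
\xrightarrow{\partial}J^n=E\to0
\]
with cohomology $H^i_I(R)$. In particular $H=\Ker(J^c\to J^{c+1})$. We have
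$\Gamma_\fm(J^i)=0$ for $i<n$, and $\Hom_R(X,J^\cdot)=\Hom_R(X,E^\cdot)$
whenever $\Supp X\subseteq V(I)$.

\smallskip
(B) \emph{Matlis theory.} A module supported in $\{\fm\}$ is an essential
extension of its socle. So it has a non-zero socle if it is non-zero, and it
embeds in $E$ if its socle is one-dimensional. A module $X$ and its dual
$D(X)=\Hom_R(X,E)$ have the same annihilator, and $X\to D(D(X))$ is injective.
If $R$ is complete, this map is bijective for Artinian $X$, and
$\Hom_R(E,E)=R$.

\smallskip
(C) \emph{Flat base change.} Let $\fp\in V(I)$, and let $S$ be $R_\fp$ or its
completion $\widehat{R_\fp}$. Then $S$ is a Gorenstein ring, faithfully flat
over $R_\fp$ and of the same dimension, and
\[
H^i_{IS}(S)\simeq H^i_I(R)\otimes_RS,\qquad
\mu^i(\fp S,X\otimes_RS)=\mu^i(\fp,X).
\]
The height of $IS$ is the least $i$ with $H^i_{IS}(S)\neq0$. Hence it equals
$c$ if $H_\fp\neq0$.

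\smallskip
The natural maps of \cite{HS} can be described as follows. Let $F^\cdot$ be an
injective resolution of $H$. The identity of $H$ extends to maps
$F^i\to J^{c+i}$ commuting with the differentials, uniquely up to homotopy.
Applying $\Gamma_\fm$ and $\Hom_R(k,\cdot)$ gives
\[
H^d_\fm(H)\to E\qquad\text{and}\qquad\Ext^d_R(k,H)\to k.
\]
The natural map $R\to\Ext^c_R(H,R)$ sends $1$ to the class of the inclusion
$H\subseteq E^c$.

The next two propositions are known, and Section \ref{last} does not use them.
For the first compare \cite[Section 2]{HS}, \cite{HSt} and the proof of
\cite[Theorem 4.2]{M}.

\begin{proposition}\label{easy}
Assume that $H^i_I(R)=0$ for $i\neq c$.
\begin{enumerate}
\item[(a)] The natural maps $H^d_\fm(H)\to E$ and $\Ext^d_R(k,H)\to k$ are
bijective, and $H^i_\fm(H)=0=\Ext^i_R(k,H)$ for $i\neq d$.
\item[(b)] $\Ext^i_R(H,H)\simeq\Ext^{c+i}_R(H,R)$ for all $i$. These modules
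vanish for $i\neq0$, and the natural map $R\to\Ext^c_R(H,R)$ extends to an
isomorphism $\hat R^I\simeq\Ext^c_R(H,R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assumption says that we may take $F^i=J^{c+i}$. Then $\Gamma_\fm(F^\cdot)$
is $E$, and $\Hom_R(k,F^\cdot)$ is $k$, both placed in degree $d$. This gives
(a). The first claim of (b) holds since
$\Hom_R(H,J^\cdot)=\Hom_R(H,E^\cdot)$.

The inclusion $H[-c]\to J^\cdot$ is a quasi-isomorphism, so
$\Ext^{c+i}_R(H,R)$ is the $i$-th cohomology of $\Hom_R(J^\cdot,E^\cdot)$. Now
$J^\cdot$ is the union of the subcomplexes
$J_\alpha^\cdot=\Hom_R(R/I^\alpha,E^\cdot)$. By biduality over a Gorenstein
ring (cf.\ \cite[Chapter V]{H}) the maps
\[
R/I^\alpha\to\Hom_R(J_\alpha^\cdot,E^\cdot),\qquad 1\mapsto\text{inclusion},
\]
are quasi-isomorphisms. On both sides the transition maps are surjective in
each degree. Therefore the inverse limit
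$\hat R^I\to\Hom_R(J^\cdot,E^\cdot)$ is a quasi-isomorphism too (cf.\
\cite[Theorem 3.5.8]{W}). It sends $1$ to the inclusion, and (b) follows.
\end{proof}

\begin{proposition}\label{tobass}
Let $X$ be an $R$-module and $e$ an integer. Either of the following conditions
implies that $\mu^i(\fm,X)=\delta_{e,i}$ for all $i$:
\begin{enumerate}
\item[(a)] $H^e_\fm(X)\simeq E$, and $H^i_\fm(X)=0$ for $i\neq e$.
\item[(b)] $R$ is complete, $\Ext^{n-e}_R(X,R)\simeq R$, and $\Ext^i_R(X,R)=0$
for $i\neq n-e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G^\cdot$ be an injective resolution of $X$. Under (a),
$\Gamma_\fm(G^\cdot)$ is a complex of injective modules, bounded below, with
injective cohomology. By induction from the left its cycles and boundaries are
injective. So it is the direct sum of $E[-e]$ and a split exact complex. The
claim follows from $\Hom_R(k,G^\cdot)=\Hom_R(k,\Gamma_\fm(G^\cdot))$.

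Assume (b). The \v Cech complex on a system of parameters is a flat resolution
of $H^n_\fm(R)\simeq E$. Hence, as in \cite[Lemma 2.1]{MS},
\[
D(H^i_\fm(X))\simeq D(\Tor^R_{n-i}(X,E))\simeq\Ext^{n-i}_R(X,R).
\]
Thus $H^i_\fm(X)=0$ for $i\neq e$, and $Y=H^e_\fm(X)$ embeds in
$D(D(Y))\simeq E$. Then $Y$ is Artinian, the embedding is bijective, and (a)
holds.
\end{proof}

\section{The last differential}\label{last}

This section uses only the facts (A), (B), (C) and Krull's theorem.

\begin{lemma}\label{divide}
Assume that the differential $\partial:J^{n-1}\to J^n=E$ equals $x\pi$ for an
element $x\in\fm$ and a homomorphism $\pi:J^{n-1}\to E$. Then $d\leq1$.
\end{lemma}

\begin{proof}
Put $M=R/(I+xR)$. Since $xM=0$, the map $\Hom_R(M,J^{n-1})\to\Hom_R(M,E)$
induced by $\partial$ is zero. By (A) its cokernel is $\Ext^n_R(M,R)$, so
\[
\Hom_R(M,E)\simeq\Ext^n_R(M,R).
\]
The left side is supported in $\{\fm\}$ and the right side is finitely
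generated. Thus a power of $\fm$ annihilates $\Hom_R(M,E)$, and hence $M$. By
Krull's theorem $d\leq\dim M+1=1$.
\end{proof}

\begin{theorem}\label{key}
Assume that $I$ is not a cohomologically complete intersection. Let $t$ be the
least integer $>c$ with $H^t_I(R)\neq0$, and let $\fp$ be a minimal element of
$\Supp H^t_I(R)$. If $\mu^{h(\fp)}(\fp,H)=1$, then
\[
\mu^{t-c+1}(\fp,H)\neq0\qquad\text{and}\qquad t-c+1\neq h(\fp).
\]
In particular, the equality $\mu^i(\fp,H)=\delta_{h(\fp),i}$ fails for some
$i$.
\end{theorem}

\begin{proof}
The hypothesis gives $H_\fp\neq0$. By (C), passing to $\widehat{R_\fp}$ changes
neither $c$ nor $t$ nor the Bass numbers in question. So we may assume that $R$
is complete, that $\fp=\fm$ and $h(\fp)=d$, and that $N=H^t_I(R)$ has support
$\{\fm\}$. Then $\Hom_R(k,N)\neq0$ and $c<t\leq n$. We have to show that
$\Ext_R^{t-c+1}(k,H)\neq0$ and $t\neq n-1$.

By the choice of $t$ the sequence $0\to H\to J^c\to\cdots\to J^t$ is exact. For
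$j<n$ all the modules $\Ext^i_R(k,J^j)$, $i\geq0$, vanish. So any exact
sequence $0\to H\to J^c\to\cdots\to J^s\to Z\to0$ with $c\leq s<n$ yields
\begin{equation}\label{shift}
\Ext^i_R(k,Z)\simeq\Ext^{i+s-c+1}_R(k,H)\qquad\text{for all }i\geq0.
\end{equation}

\emph{Case $t=n$.} Take $s=n-1$ and $Z=\partial J^{n-1}$, so that
$0\to Z\to E\to N\to0$ is exact. By \eqref{shift},
$\Hom_R(k,Z)\simeq\Ext^d_R(k,H)\simeq k$. Thus $\Hom_R(k,Z)\to\Hom_R(k,E)$ is
bijective, and
\[
0\neq\Hom_R(k,N)\simeq\Ext^1_R(k,Z)\simeq\Ext^{t-c+1}_R(k,H).
\]

\emph{Case $t<n$.} Take $s=t$ and $Z=J^t/\partial J^{t-1}$. The differential
induces an exact sequence $0\to N\to Z\to J^{t+1}$, and \eqref{shift} gives
\[
0\neq\Hom_R(k,N)\subseteq\Hom_R(k,Z)\simeq\Ext^{t-c+1}_R(k,H).
\]

It remains to exclude $t=n-1$. In that case $J^{t+1}=E$, so $Z$ is supported in
$\{\fm\}$. Its socle is $\Ext^d_R(k,H)\simeq k$, so we may regard $Z$ as a
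submodule of $E$. The map $Z\to J^n=E$ extends to an endomorphism of $E$, which
is the multiplication by some $x\in R$. Since $x$ annihilates $N\neq0$, it lies
in $\fm$. Now $\partial:J^{n-1}\to E$ equals $x\pi$, where $\pi$ is the
composite $J^{n-1}\to Z\subseteq E$. Lemma \ref{divide} gives $d\leq1$. But
$c<t=n-1$ means that $d\geq2$, a contradiction.
\end{proof}

\section{Main results}\label{results}

We begin with arbitrary ideals. The following statement comprises
\cite[Theorems 3.1 and 3.2]{HS}. We abbreviate
$\hat H_\fp=H^c_{I\widehat{R_\fp}}(\widehat{R_\fp})$.

\begin{theorem}\label{global}
The following conditions are equivalent, where {\rm(ii)--(vi)} are required for
every $\fp\in V(I)$:
\begin{enumerate}
\item[(i)] $H^i_I(R)=0$ for $i\neq c$.
\item[(ii)] The natural map $H^{h(\fp)}_{\fp R_\fp}(H_\fp)\to E(k(\fp))$ is
bijective, and $H^i_{\fp R_\fp}(H_\fp)=0$ for $i\neq h(\fp)$.
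\item[(iii)] The natural map
$H^{h(\fp)}_{\fp\widehat{R_\fp}}(\hat H_\fp)\to E(k(\fp))$ is bijective, and
$H^i_{\fp\widehat{R_\fp}}(\hat H_\fp)=0$ for $i\neq h(\fp)$.
\item[(iv)] The natural map
$\widehat{R_\fp}\to\Ext^c_{\widehat{R_\fp}}(\hat H_\fp,\widehat{R_\fp})$ is
bijective, and $\Ext^i_{\widehat{R_\fp}}(\hat H_\fp,\widehat{R_\fp})=0$ for
$i\neq c$.
\item[(v)] The natural map $\Ext^{h(\fp)}_{R_\fp}(k(\fp),H_\fp)\to k(\fp)$ is
bijective, and $\Ext^i_{R_\fp}(k(\fp),H_\fp)=0$ for $i\neq h(\fp)$.
\item[(vi)] $\mu^i(\fp,H)=\delta_{h(\fp),i}$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $S$ be $R_\fp$ or $\widehat{R_\fp}$. By (C) we have
$H^i_{IS}(S)=0$ for $i\neq c$, and so $\height IS=c$. Proposition \ref{easy},
applied to $IS$, gives (ii)--(v). For (iv) note that $\widehat{R_\fp}$ is
$I$-adically complete.

Each of (ii)--(v) implies (vi). This is clear for (v). For the others it
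follows from Proposition \ref{tobass} with $e=h(\fp)$, together with (C).
Finally (vi) implies (i) by Theorem \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{easy} shows that (i) implies (ii), (iii) and the last
assertion. Condition (iv) follows from (ii) by Proposition \ref{tobass}, and
trivially from (iii). If (i) fails, the assumption on the supports forces
$\fp=\fm$ in Theorem \ref{key}, and so (iv) fails.
\end{proof}

\section{Examples and Remarks}\label{examples}

In \cite[Problem 4.5]{HS} it is asked whether condition (vi) of Theorem
\ref{global} is needed only for $i\leq h(\fp)$. Theorem \ref{key} says in which
degree the condition fails, and this leads to an answer.

\begin{corollary}\label{range}
In Theorem \ref{global} {\rm(vi)} it suffices to consider $i\leq h(\fp)+1$. If
$\widehat{R_\fp}$ is a domain for all $\fp\in V(I)$, for instance if $R$ is
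regular, it suffices to consider $i\leq h(\fp)$.
\end{corollary}

\begin{proof}
Assume that the equalities in (vi) hold for $i\leq h(\fp)$ at all primes of
$V(I)$, but that (i) fails. Take $t$ and $\fp$ as in Theorem \ref{key}, and put
$S=\widehat{R_\fp}$. Then $\mu^{t-c+1}(\fp,H)\neq0$ and $t-c+1>h(\fp)$. Since
$t\leq\dim S$, we get $t=\dim S$ and $\mu^{h(\fp)+1}(\fp,H)\neq0$. This proves
the first claim.

For the second we use the Hartshorne--Lichtenbaum theorem: if $S$ is a complete
local domain and $\dim S/IS>0$, then $H^{\dim S}_{IS}(S)=0$ (cf.\
\cite[8.2.1]{BS}). Here $\dim S/IS=t-c>0$ by (C), while $H^t_{IS}(S)\neq0$. So
$S$ is not a domain.
\end{proof}

For Gorenstein rings in general the degree $h(\fp)+1$ cannot be omitted.

\begin{example}
Let $R=k[[u,v]]/(uv)$ and $I=uR$. Then $c=0$, $d=1$, $V(I)=\{uR,\fm\}$ and
$H=vR\simeq R/uR$. For $\fp=uR$ we have $h(\fp)=0$, and $H_\fp=R_\fp$ is a
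field, so $\mu^0(\fp,H)=1$. The element $v$ is $H$-regular and $H/vH\simeq k$.
Therefore
\[
\Hom_R(k,H)=0,\qquad\Ext^1_R(k,H)\simeq\Hom_R(k,H/vH)\simeq k.
\]
Thus $\mu^i(\fp,H)=\delta_{h(\fp),i}$ for all $\fp\in V(I)$ and all
$i\leq h(\fp)$. Nevertheless $H^1_I(R)\simeq k((u))/k[[u]]\neq0$.
\end{example}

\end{document}
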